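\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\begin{center}
{\bf Sharp Relations between Neutrino Masses and Sneutrino\\
Mass Splittings in Softly Broken Supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For one generation, and barring cancellations, a Majorana neutrino mass is known to imply a sneutrino mass splitting and conversely. We prove a quantitative theorem for any number of generations with arbitrary mixing. It concerns the neutrino mass matrix induced by the sneutrino loop, together with any tree-level term proportional to the B-L-violating sneutrino mass matrix. If the loop function is monotonic, which we prove for a wide range of MSSM parameters, the one-generation relation holds exactly for each generation in a suitable basis. For three generations the weighted sum of the splittings lies between $|m_1-m_2-m_3|$ and $m_1+m_2+m_3$, where $m_1$ is the largest neutrino mass. Both limits are attained. Thus Majorana masses force a splitting if and only if $m_1\neq m_2+m_3$. We also bound the effect of other mass terms and of complex neutralino parameters.
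\end{abstract}

Oscillation experiments have established that the three neutrinos have different masses and mix strongly \cite{nufit}. Whether the masses are of Majorana type is still unknown. If they are, and if supersymmetry is realized at low energies, the violation of B-L should leave a trace in the sneutrino spectrum.

Hirsch, Klapdor-Kleingrothaus and Kovalenko \cite{HKK} made this expectation a theorem for one generation. They showed that a phase symmetry forbids either both or neither of the neutrino Majorana mass and the B-L-violating sneutrino mass. The loop connecting the two was computed in \cite{GH,HKK2}. It gives an upper bound on the sneutrino mass splitting if cancellations are excluded. Dedes, Haber and Rosiek \cite{DHR} treated three generations and bounded the entries of the B-L-violating mass matrix. In the general case their bounds are numerical and depend on the mixing matrix.

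With several generations a non-zero mass term need not produce a splitting, and we know of no lower bound on the splittings that is valid for arbitrary mixing. In this note we find the optimal bounds. Our theorem consists of five statements. The first extends the symmetry argument of \cite{HKK} to flavour groups, and the second excludes cancellations within the loop. The third and fourth are the main results and relate the two spectra. The fifth deals with complex neutralino parameters and higher orders.

Consider a model with conserved R-parity and $n$ generations, in which no light singlet mixes with the neutrinos or sneutrinos. In two-component notation the relevant terms after electroweak symmetry breaking are
\begin{equation}\label{L}
-{\cal L}=\tilde\nu^\dagger H\tilde\nu+\Big(\frac12\tilde\nu^TB\tilde\nu+\frac12\nu^Tm_0\nu
+\frac12\sum_jM_j\chi_j\chi_j+\frac{g_Z}{\sqrt2}\,\tilde Z\,\tilde\nu^\dagger\nu+h.c.\Big).
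\end{equation}
Here $H$ is Hermitian, $B$ and $m_0$ are complex symmetric, and $g_Z^2=g^2+g'^2$. The zino is a superposition $\tilde Z=\sum_jz_j\chi_j$ of any number of neutralinos, with $\sum_j|z_j|^2=1$ and $M_j\geq0$. Supersymmetry makes its coupling flavour universal.

In the basis $(\tilde\nu,\tilde\nu^*)$ the squared sneutrino mass matrix is
\begin{equation}\label{M}
\M=\begin{pmatrix}H&B^*\\B&H^*\end{pmatrix}.
\end{equation}
We assume a stable vacuum, with the eigenvalues $x_1\geq\dots\geq x_{2n}$ of $\M$ in a compact interval $I\subset(0,\infty)$. The splittings are
\begin{equation}
\Delta_k=x_{2k-1}-x_{2k},\qquad k=1,\dots,n.
\end{equation}
They all vanish when $B=0$.

At Euclidean momentum $p$ the propagator $\langle\tilde\nu^*\tilde\nu^*\rangle$ is the lower left block $[(p^2+\M)^{-1}]_{21}$. The chirality-flipping zino propagator is
\begin{equation}
K(p^2)=\sum_j\frac{z_j^2M_j}{p^2+M_j^2}.
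\end{equation}
The loop of \cite{GH,HKK2,DHR} can therefore be written, without expanding in $B$, as
\begin{equation}
\delta m=-\frac{g_Z^2}{2}\int\frac{d^4p}{(2\pi)^4}\,K(p^2)\,[(p^2+\M)^{-1}]_{21}=[F(\M)]_{21},
\end{equation}
where, with $\kappa=g_Z^2/32\pi^2$,
\begin{equation}\label{F}
F(x)=\kappa\int_0^\infty dp^2\,\frac{xK(p^2)}{p^2+x}
=\kappa\sum_jz_j^2M_j\,\frac{x\ln(x/M_j^2)}{x-M_j^2}.
\end{equation}
Since $B=[\M]_{21}$, a tree-level term $\zeta B$ has the same form. We split the full neutrino mass matrix as
\begin{equation}\label{m}
m^\nu=m+r,\qquad m=[G(\M)]_{21},\qquad G(x)=\zeta x+F(x).
\end{equation}
The constant $\zeta$ may be chosen freely, and $r$ collects all other contributions.

The remainder $r$ is of higher order in two important cases. If $B$ is the only source of B-L violation, we take $\zeta=0$ and $r$ starts at two loops. In the see-saw model with flavour-universal soft parameters $A_\nu$ and $B_N$, one has $m_0=\zeta B$ with $|\zeta|^{-1}=2|A_\nu-\mu\cot\beta-B_N|$ as in \cite{GH}, and $r$ is a radiative correction to $m_0$. In both cases $H$ is arbitrary.

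We call $G$ {\it monotonic} if, after removal of a constant phase, it is real and strictly increasing on $I$. We write $\|X\|$ for the largest singular value of $X$, $\|X\|_1$ for the sum of the singular values, and $\|X\|_2^2=\Tr X^\dagger X$.

\medskip
\underline{Statement 1}: Let $K\not\equiv0$, and let $\Gamma$ be any group of unitary symmetries of (\ref{L}) acting linearly on each of $\nu$, $\tilde\nu$ and $\chi$. Then $\Gamma$ allows the same set of matrices for $m^\nu$ as for $B$.

\medskip
\underline{Statement 2}: Let $c_-$ and $c_+$ be the infimum and supremum of $|G(x)-G(y)|/|x-y|$ on $I$. Then
\begin{equation}\label{norm}
c_-\|B\|_2\leq\|m\|_2\leq c_+\|B\|_2,
\end{equation}
and the constants are optimal. Suppose that $\zeta\geq0$ and that the neutralinos are those of the MSSM, with real parameters obeying
\begin{equation}\label{mssm}
\min(M_{\rm bino},M_{\rm wino})>m_Z^2/|\mu|.
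\end{equation}
Then $G$ is monotonic and $c_->0$, so that $m=0$ if and only if $B=0$.

\medskip
To prove statement 1, let an element of $\Gamma$ act as $\nu\to U\nu$, $\tilde\nu\to\tilde U\tilde\nu$. Invariance of the last term of (\ref{L}) requires $U=\eta\tilde U$ and $\tilde Z\to\eta^*\tilde Z$ for some phase $\eta$. Invariance of the zino propagator gives $\eta^2K=K$, hence $\eta^2=1$. Therefore $U^TXU=\tilde U^TX\tilde U$ for every $X$, which is the claim. This is the argument of \cite{HKK} with matrices in place of phases. The excluded case $K\equiv0$ occurs for Dirac gauginos, which are known to suppress the loop \cite{KTW}.

For statement 2 put $\A=G(\M)$ and let $L={\rm diag}(1,-1)$ be the lepton number. The matrix $\A$ is normal. The trace of the upper left block of $\A\A^\dagger=\A^\dagger\A$ gives $\|\A_{12}\|_2=\|\A_{21}\|_2$, so $\|[L,\A]\|_2^2=8\|m\|_2^2$. Evaluating the commutator in the eigenbasis of $\M$, a standard device \cite{Kit}, we obtain
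\begin{equation}\label{sum}
\|m\|_2^2=\frac14\sum_{a<b}|L_{ab}|^2\,|G(x_a)-G(x_b)|^2 .
\end{equation}
The same formula with $G(x)=x$ gives $\|B\|_2^2$. Comparison term by term proves (\ref{norm}). A single split generation without mixing shows that the constants are optimal.

Now let $N$ be the real neutralino mass matrix of the MSSM and $e$ the unit vector of the zino. Then $K(p^2)={\rm Re}\;e^T(N-ip)^{-1}e$. The higgsino block $N_h$ has eigenvalues $\pm\mu$, and the mixing block $Y$ has norm $m_Z$. The gaugino block of $(N-ip)^{-1}$ is the inverse of
\[
{\rm diag}(M_{\rm bino},M_{\rm wino})-ip-Y(N_h-ip)^{-1}Y^T .
\]
The last term has norm at most $m_Z^2/|\mu|$. By (\ref{mssm}) the Hermitian part of this matrix is positive, and so is that of its inverse. Thus $K(p^2)>0$ for all $p$. Eq.~(\ref{F}) then gives $F'>0$, and statement 2 follows.

We now pass from the mass terms to the spectra. Let $m_1\geq\dots\geq m_n$ be the singular values of $m$, and define the weighted splittings
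\begin{equation}
s_k=\frac12\,|G(x_{2k-1})-G(x_{2k})|,\qquad \frac{c_-}{2}\Delta_k\leq s_k\leq\frac{c_+}{2}\Delta_k .
\end{equation}
For one generation (\ref{m}) reads $|m|=s_1$. The next two statements use only the relation $m=[G(\M)]_{21}$, and not the particular form of $G$.

\medskip
\underline{Statement 3}: Let $G$ be monotonic. For any $n$, $H$ and $B$ there is a unitary matrix $W$ such that
\begin{equation}\label{main}
|(W^TmW)_{kk}|=s_k,\qquad k=1,\dots,n.
\end{equation}

\underline{Statement 4}: Let $G$ be monotonic and $n=3$. Then
\begin{equation}\label{three}
|m_1-m_2-m_3|\;\leq\;s_1+s_2+s_3\;\leq\;m_1+m_2+m_3 .
\end{equation}
For any given $m$, every value in this range is attained by some $H$ and $B$, provided the interval $G(I)$ is longer than $2(m_1+m_2+m_3)$. The lower bound holds for every real $G$, monotonic or not. For the singular values of the full matrix $m^\nu$ the bounds hold after each is relaxed by $\|r\|_1$.

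\medskip
We begin with statement 3, and may take $G$ real and increasing. Then $\A=G(\M)$ is a real polynomial in $\M$ and has the form
\begin{equation}\label{A}
\A=\begin{pmatrix}h&m^*\\m&h^*\end{pmatrix},\qquad h=h^\dagger,\quad m=m^T,
\end{equation}
with decreasing eigenvalues $f_a=G(x_a)$. We show that for any matrix of this form one can arrange $|(W^TmW)_{kk}|=(f_{2k-1}-f_{2k})/2$. Relations between the spectrum of a matrix and its off-diagonal block are governed by moment polytopes \cite{OS}. For small $n$ the inequalities for (\ref{A}) are those of the branching from $SL(2n)$ to $Sp(2n)$ studied in \cite{PR}. We do not use these results. We give a direct proof for all $n$ by the convexity method of Kempf and Ness \cite{KN}.

Regard $\mathbb C^n$ as $\mathbb R^{2n}$, with scalar product ${\rm Re}\,u^\dagger v$ and symplectic form $\omega(u,v)={\rm Im}\,u^\dagger v$. A complex symmetric matrix $b$ defines a real symmetric operator $\hat b\,u=b^*u^*$. The real trace obeys
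\begin{equation}\label{tr}
\tr(\hat b\,h)=0,\qquad \tr(\hat b\,\hat c)=2\,{\rm Re}\Tr b^*c ,
\end{equation}
because antilinear operators are traceless. The operator $A=h+\hat m$ has the eigenvalues $f_a$. By the polar decomposition, the group $Sp$ of real linear maps preserving $\omega$ consists of the products $Ue^{\hat b}$ with $U$ unitary.

(a) Let $S$ be a real symmetric operator with eigenvalues $\sigma_1\geq\dots\geq\sigma_{2n}$ and a fixed orthonormal eigenbasis $v_a$. For $g\in Sp$ apply the Gram--Schmidt procedure, $gv_a=\sum_{c\leq a}q_cR_{ca}$ with $R_{aa}>0$, and define
\[
\psi_S(g)=\sum_a\sigma_a\ln R_{aa},\qquad S^g=\sum_a\sigma_a\,q_aq_a^T .
\]
Clearly $\psi_S(1)=0$ and $\psi_S(Ug)=\psi_S(g)$. Let $Q$ be the orthogonal matrix with columns $q_a$. Along the curve $e^{t\hat b}g$ one has $Q^T\hat bQ=Q^T\dot Q+\dot RR^{-1}$. The first term on the right is antisymmetric, so $\dot R_{aa}/R_{aa}=q_a^T\hat b\,q_a$ and
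\begin{equation}\label{grad}
\frac{d}{dt}\,\psi_S(e^{t\hat b}g)\Big|_{t=0}=\tr(\hat b\,S^g).
\end{equation}
Summation by parts and $\det g=1$ give
\[
\psi_S(g)=\sum_{a<2n}(\sigma_a-\sigma_{a+1})\ln|gv_1\wedge\dots\wedge gv_a| .
\]
For $g=e^{t\hat b}$, expand the exterior products in an eigenbasis of $\hat b$. Each squared norm is a sum of exponentials in $t$ with non-negative coefficients, so its logarithm is convex. Hence $\psi_S(e^{t\hat b})$ is convex in $t$.

(b) Put $C=-\hat m$ and $\Psi=\psi_A+\psi_C$. The convex function $\Psi(e^{t\hat b})$ vanishes at $t=0$. Its derivative there is $\tr(\hat b\,h)=0$. Therefore
\begin{equation}\label{pos}
\Psi(g)\geq0\qquad\mbox{for all }g\in Sp .
\end{equation}

(c) By the Takagi diagonalization of $m$ we may take the eigenbasis of $C$ to be $w_1,\dots,w_n,iw_n,\dots,iw_1$, where the $w_j$ form a unitary basis. Let $E_a$ be the real span of the first $a$ of these vectors. The form $\omega$ vanishes on $E_n$, and $E_{2n-j}$ is the $\omega$-complement of $E_j$. Any $g\in Sp$ preserves both properties. By the first, the Gram--Schmidt vectors $q_1,\dots,q_n$ form a unitary basis. By the second, the remaining ones are $\pm iq_n,\dots,\pm iq_1$. Thus $C^g=UCU^{-1}$ with $Uw_j=q_j$. Setting $W_g=U^\dagger$ we have
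\begin{equation}\label{Cg}
C^g=-\hat m_g,\qquad m_g=W_g^TmW_g .
\end{equation}

(d) Let $V_a$ be the span of the first $a$ eigenvectors of $A$. Assume for now that $\omega$ is non-degenerate on every $V_{2k}$. The $\omega$-complements of $V_{2k-2}$ in $V_{2k}$ are then $n$ mutually $\omega$-orthogonal symplectic planes. Some $g_0\in Sp$ maps them, in order, onto the $n$ complex coordinate axes. Let ${\cal S}=SL(2,\mathbb R)^ng_0$, where each factor acts on one axis. For $g\in{\cal S}$ the space $gV_{2k}$ is spanned by the first $k$ axes. So $A^g$ preserves the $k$-th axis and has the eigenvalues $f_{2k-1},f_{2k}$ on it. This means
\begin{equation}\label{Ag}
A^g=h_g+\hat d_g,\qquad |(d_g)_{kk}|=\tfrac12(f_{2k-1}-f_{2k}),
\end{equation}
with $h_g$ and $d_g$ diagonal.

(e) Let $\lambda>0$. By (\ref{pos}) the function $\Psi(g)+\lambda\ln\tr g^Tg$ tends to infinity with $g$. It therefore has a minimum on the closed set ${\cal S}$. At the minimum, differentiate along $e^{t\hat b}g$, where the only non-zero entry of $b$ is an arbitrary phase $b_{kk}$. This curve stays in ${\cal S}$. The derivative of $\ln\tr g^Tg$ has modulus at most 2. Eqs.~(\ref{tr}), (\ref{grad}), (\ref{Cg}) and (\ref{Ag}) give
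\[
|(d_g)_{kk}-(W_g^TmW_g)_{kk}|\leq\lambda,\qquad k=1,\dots,n.
\]
As $\lambda\to0$ a subsequence of the unitary matrices $W_g$ converges. Its limit satisfies (\ref{main}).

It remains to remove the assumption made in (d). It says that $n$ Pfaffians are non-zero. These are analytic functions of the eigenbasis, viewed as a point of $O(2n)$. They are non-zero at the bases $(e_1,ie_1,\dots,e_n,\pm ie_n)$, and hence on a dense subset of both components of $O(2n)$. So any $A$ is a limit of operators with the same eigenvalues that satisfy the assumption. The matrix $m$ depends continuously on $A$, and we may again pass to a convergent subsequence of the $W$. Statement 3 is established.

For statement 4 we work in the basis (\ref{main}). Write $m=V^T{\rm diag}(m_i)V$ with $V$ unitary. Then $s_k\leq\sum_i|V_{ik}|^2m_i$, and the sum over $k$ gives the upper bound.

Let $m'$ be $m$ with its diagonal deleted. The three phases in $m'$ can be removed by rephasing the three fields. The result is real, symmetric and traceless, so the singular values obey $m_1'=m_2'+m_3'$. This sum rule is familiar from the Zee model and from traceless mass matrices \cite{Zee}. Mirsky's inequality \cite{Mir} says that the ordered singular values of any two matrices obey $\sum_i|m_i-m_i'|\leq\|m-m'\|_1$. Hence
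\[
|m_1-m_2-m_3|\leq\sum_i|m_i-m_i'|\leq s_1+s_2+s_3 .
\]
The same inequality, applied to $m^\nu$ and $m$, accounts for $r$.

If $G$ is real but not monotonic, sort the numbers $G(x_a)$ into a decreasing sequence $f_a$. The argument above gives the lower bound for $\frac12\sum_k(f_{2k-1}-f_{2k})$. A point strictly between $f_{2k}$ and $f_{2k-1}$ has an odd number of the $f_a$ above it. In any pairing of the $f_a$ it therefore separates the members of some pair. So $\frac12\sum_k(f_{2k-1}-f_{2k})\leq\sum_ks_k$, and the lower bound persists.

To show that the whole range is attained, diagonalize $m$, take $h$ in (\ref{A}) diagonal, and set $\M=G^{-1}(\A)$. This matrix has the form (\ref{M}). The $f_a$ are the end points of three segments of lengths $2m_i$, which we may place anywhere in $G(I)$. Disjoint segments give the upper limit. A common translate of
\[
[0,2m_1],\qquad[0,2m_2],\qquad[2m_2,\,2m_2+2m_3]
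\]
gives the lower limit. Moving the segments continuously gives every value in between. This proves statement 4.

For radiative neutrino masses the lower bound can be freed of all superpartner masses.

\medskip
{\it Corollary}: Let the three neutrino masses be those generated by the loop $\delta m$, and let the neutralino sector conserve CP. Then, for all neutralino masses and mixings and all complex $H$ and $B$, the sneutrino masses $\tilde m_a=\sqrt{x_a}$ obey
\begin{equation}\label{cor}
\sum_{k=1}^3(\tilde m_{2k-1}-\tilde m_{2k})\;\geq\;\frac{32\pi^2}{0.566\,g_Z^2}\,|m_1-m_2-m_3|
\;\approx\;10^3\,|m_1-m_2-m_3| .
\end{equation}

Indeed, the $z_j^2$ are real, so $F$ is real. Differentiating (\ref{F}) gives
\[
\sqrt x\,F'(x)=\kappa\sum_jz_j^2\,\varphi(x/M_j^2),\qquad
\varphi(y)=\frac{\sqrt y\,(y-1-\ln y)}{(y-1)^2}.
\]
This is the function found in \cite{GH}, where it is noted that $\varphi<0.566$. Since $\varphi\geq0$ and $\sum_j|z_j|^2=1$, integration gives $s_k\leq0.566\,\kappa\,(\tilde m_{2k-1}-\tilde m_{2k})$. Eq.~(\ref{cor}) now follows from statement 4.

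The final statement does not rely on the explicit form of the loop. Suppose that $m^\nu=\Phi(H,B)$, where for all unitary $U$
\begin{equation}\label{cov}
\Phi(U^\dagger HU,\,U^TBU)=U^T\Phi(H,B)\,U .
\end{equation}
This covariance holds in every order of perturbation theory if $H$ and $B$ are the only parameters that break lepton flavour and lepton number. It thus allows $m_0=\zeta B$, but neglects the charged-lepton Yukawa couplings. We also assume that $\Phi$ is twice continuously differentiable near all points $(H,0)$ with the spectrum of $H$ in $I$. Both assumptions hold for $[G(\M)]_{21}$ with arbitrary complex $\zeta$ and $z_j$. We measure squared masses in units of the upper end of $I$.

\medskip
\underline{Statement 5}: Take $H={\rm diag}(H_1,\dots,H_n)$ with decreasing entries, and let $\gamma_k=\partial\Phi_{kk}/\partial B_{kk}$ at $B=0$. There is a unitary $W$ such that
\begin{equation}\label{all}
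|(W^Tm^\nu W)_{kk}|=\frac12|\gamma_k|\,\Delta_k+O(\|B\|^{3/2}).
\end{equation}
The error is uniform in $H$, including degenerate and nearly degenerate spectra. Consequently the bounds (\ref{three}) hold for $m^\nu$ to this accuracy, with $s_k=|\gamma_k|\Delta_k/2$.

\medskip
For the proof put $\varepsilon=\|B\|$. Eq.~(\ref{cov}) with $U=e^{i\theta}$ shows that $\Phi(H,0)=0$ and that the derivative $\Lambda_H$ with respect to $B$ at $B=0$ is complex linear. Thus $m^\nu=\Lambda_H(B)+O(\varepsilon^2)$, and $\Lambda_H$ is Lipschitz in $H$.

Divide the $H_k$ into clusters by cutting at every gap larger than $\varepsilon^{1/2}$. Let $\bar H$ be $H$ with the entries of each cluster replaced by their mean, so that $\|H-\bar H\|\leq n\varepsilon^{1/2}$. It is invariant under independent unitary rotations of the clusters. Under this group the blocks of a symmetric matrix form inequivalent irreducible representations. By Schur's lemma $\Lambda_{\bar H}$ multiplies each block by a number. The diagonal block belonging to cluster $c$ therefore satisfies
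\begin{equation}\label{block}
m^\nu_c=\bar\gamma_cB_c+O(\varepsilon^{3/2}),\qquad \bar\gamma_c=\gamma_k+O(\varepsilon^{1/2})\quad\mbox{for }k\in c .
\end{equation}

We next use the following bound \cite{LL}. If the two diagonal blocks of a Hermitian matrix have spectra a distance $\rho$ apart, then deleting the off-diagonal block $E$ moves each ordered eigenvalue by at most $\|E\|^2/\rho$. Apply this to $\M$ at each cut in turn, with $\|E\|\leq\varepsilon$ and $\rho\geq\varepsilon^{1/2}-2\varepsilon$. Deleting all entries of $B$ between different clusters then changes the $\Delta_k$ by $O(\varepsilon^{3/2})$.

After the deletion each cluster supplies an even number of consecutive eigenvalues. Statement 3 with $G(x)=x$, applied to one cluster, gives a unitary $W_c$ with $|(W_c^TB_cW_c)_{kk}|=\Delta_k/2+O(\varepsilon^{3/2})$. Take $W$ to be the direct sum of the $W_c$. Eq.~(\ref{block}) then yields (\ref{all}), and the theorem is proved.

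The case $m_1=m_2+m_3$ deserves a closer look, because the splittings can then vanish even for well separated generations. By statements 3 and 4 there is a basis in which $m$ has zero diagonal. Choose distinct numbers $t_k$ inside $G(I)$ and define
\[
T={\rm diag}(t_k),\qquad Z_{ij}=\frac{m_{ij}}{t_j-t_i},\qquad Z_{ii}=0,\qquad
P=\begin{pmatrix}1\\Z\end{pmatrix},\qquad P'=\begin{pmatrix}Z^*\\1\end{pmatrix}.
\]
Since $Z$ is antisymmetric, $\A=PTP^\dagger+P'TP'^\dagger$ has the form (\ref{A}), with lower left block $ZT-TZ=m$. The ranges of $P$ and $P'$ are orthogonal and invariant under $\A$. They are exchanged by the map $(u,v)\to(v^*,u^*)$, which commutes with $\A$. So every eigenvalue is double, and for small $m$ the eigenvalues are close to the $t_k$. Thus $\M=G^{-1}(\A)$ describes three unsplit sneutrinos that accompany three Majorana neutrinos.

The same construction works for any $n$ whenever $m$ has zero diagonal. With four generations and any masses obeying $m_1\leq m_2+m_3+m_4$, one can choose phases with $\sum_jm_je^{i\alpha_j}=0$. A real orthogonal matrix with all entries $\pm\frac12$ then rotates ${\rm diag}(m_je^{i\alpha_j})$ to zero diagonal. The splittings could then vanish on an open set of neutrino masses, whereas for three generations they can vanish only on a surface.

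Statement 3 also constrains the individual splittings. Thompson \cite{Tho} determined all inequalities between the singular values of a complex symmetric matrix and the moduli of its diagonal entries. By (\ref{main}) each of them holds exactly between the $m_i$ and the $s_k$. Conversely, let $h$ in (\ref{A}) be diagonal with gaps at least $\rho\gg m_1$, and let $m$ be arbitrary. The bound of \cite{LL} gives $s_k=|m_{kk}|+O(m_1^2/\rho)$. So for small neutrino masses there are no further constraints, up to this correction.

The measured squared mass differences, about $7.5\times10^{-5}\,$eV$^2$ and $2.5\times10^{-3}\,$eV$^2$ \cite{nufit}, allow $m_1=m_2+m_3$ at only two points. The lightest neutrino must weigh about $0.028\,$eV for normal ordering, or about $8\times10^{-4}\,$eV for inverted ordering. Writing $\Sigma$ for the sum of the masses, we have $m_1-m_2-m_3=2m_1-\Sigma\gtrsim0.1\,{\rm eV}-\Sigma$. A cosmological limit $\Sigma\leq0.08\,$eV thus excludes both points. For radiative masses (\ref{cor}) then requires a total sneutrino splitting of at least about $20\,$eV. For normal ordering with a massless lightest neutrino the bound is about $40\,$eV.

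These results refer to the eigenvalues of the mass matrix (\ref{M}), and do not include sneutrino widths or self-energy corrections. They also become weak when $r$ is comparable to $m$. Some dependence on $r$ is unavoidable, since $m_0$ and $B$ are independent parameters of (\ref{L}).

To summarize, the qualitative one-generation theorem of \cite{HKK} has been sharpened to the identity (\ref{main}), valid for any number of generations and arbitrary mixing. For three generations it gives the optimal bounds (\ref{three}), and it shows that the sneutrinos can remain unsplit precisely when the largest neutrino mass is the sum of the other two.

\begin{thebibliography}{99}
\bibitem{nufit} I. Esteban et al., JHEP 12 (2024) 216.
\bibitem{HKK} M. Hirsch, H.V. Klapdor-Kleingrothaus and S.G. Kovalenko, Phys. Lett. B398 (1997) 311, hep-ph/9701253.
\bibitem{GH} Y. Grossman and H.E. Haber, Phys. Rev. Lett. 78 (1997) 3438, hep-ph/9702421.
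\bibitem{HKK2} M. Hirsch, H.V. Klapdor-Kleingrothaus and S.G. Kovalenko, Phys. Rev. D57 (1998) 1947, hep-ph/9707207.
\bibitem{DHR} A. Dedes, H.E. Haber and J. Rosiek, JHEP 11 (2007) 059, arXiv:0707.3718.
\bibitem{KTW} A. Kumar, D. Tucker-Smith and N. Weiner, JHEP 09 (2010) 111, arXiv:0910.2475; K. Langhoff and H. Xiao, arXiv:2609.28616.
\bibitem{Kit} F. Kittaneh, Proc. Amer. Math. Soc. 94 (1985) 416.
\bibitem{OS} L. O'Shea and R. Sjamaar, Math. Ann. 317 (2000) 415; P.-E. Paradan, arXiv:2303.11653.
\bibitem{PR} B. Pasquier and N. Ressayre, Exp. Math. 22 (2013) 299.
\bibitem{KN} G. Kempf and L. Ness, in {\it Algebraic Geometry}, Lecture Notes in Math. 732 (Springer, 1979) p. 233.
\bibitem{Zee} A. Zee, Phys. Lett. B93 (1980) 389; D. Black, A. Fariborz, S. Nasri and J. Schechter, Phys. Rev. D62 (2000) 073015; X.-G. He and A. Zee, hep-ph/0302201.
\bibitem{Mir} L. Mirsky, Quart. J. Math. 11 (1960) 50.
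\bibitem{LL} R. Mathias, SIAM J. Matrix Anal. Appl. 19 (1998) 541; C.-K. Li and R.-C. Li, Linear Algebra Appl. 395 (2005) 183.
\bibitem{Tho} R.C. Thompson, Linear Algebra Appl. 26 (1979) 65; for a geometric proof see Y. Luan and T.-Y. Tam, arXiv:2611.38864.
\end{thebibliography}

\end{document}
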